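\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PBr}{\mathrm{PBr}}
\newcommand{\OHur}{\mathrm{OHur}}
\newcommand{\CHur}{\mathrm{CHur}}
\newcommand{\OCHur}{\mathrm{OCHur}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\OConf}{\mathrm{OConf}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\tr}{\triangleright}
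\newcommand{\hq}{/\!\!/}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oK}{\overline{K}}

\title{The optimal slope of representation stability for ordered Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an additive constant, where representation stability begins for ordered Hurwitz spaces. For every finite group and every generating conjugacy class, the $i$th rational homology of the space of connected covers is uniformly multiplicity stable from $3i+\beta$ branch points on, where $\beta$ does not depend on $i$. For $i\geq 1$ it is never stable from $3i$ on.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hurwitz space parametrizes Galois covers of the plane with a given number of branch points and given local monodromy. Since the work of Ellenberg--Venkatesh--Westerland \cite{EVW}, stability theorems for these spaces have been a basic input to arithmetic statistics over function fields, where the slope of the stable range governs the error terms. Numbering the branch points produces an \emph{ordered Hurwitz space}, whose homology is a representation of a symmetric group. Himes--Miller--Wilson \cite{HMW} answered a question of Ellenberg by showing that, under a group-theoretic hypothesis, these representations stabilize in a linear range. Our aim is to find the true range.

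Let $G$ be a finite group and let $c$ be a conjugacy class that generates $G$. Write $a\tr b=aba^{-1}$. The Artin generator $\alpha_j$ of the braid group $\Br_n$ acts on the $j$th and $(j+1)$st entries of a tuple in $c^n$ by
\begin{equation}\label{eq:action}
(\ldots,a,b,\ldots)\longmapsto(\ldots,a\tr b,a,\ldots).
\end{equation}
Let $c^n_{\gen}\subseteq c^n$ be the set of tuples that generate $G$, and let $\PBr_n$ be the pure braid group. We consider the homotopy quotients
\[
\OHur^c_n=c^n\hq\PBr_n,\qquad \OCHur^c_n=c^n_{\gen}\hq\PBr_n,\qquad \CHur^c_n=c^n_{\gen}\hq\Br_n .
\]
The last two parametrize connected covers. The first two are covering spaces of the ordered configuration space $\OConf_n$ of the plane, and their homology carries an action of the symmetric group $\Sigma_n$.

For a partition $\lambda$, let $V(\lambda)_n$ be the irreducible $\Sigma_n$-representation indexed by $(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$. If $n<|\lambda|+\lambda_1$, we declare it to have multiplicity zero in every representation. A sequence of $\Sigma_n$-representations has \emph{uniform multiplicity stability with stable range $n_1$} if, for every $\lambda$, the multiplicity of $V(\lambda)_n$ is constant on $n\geq n_1$ \cite{CF}.

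Himes--Miller--Wilson \cite[Theorem 1.1]{HMW} assume the \emph{non-splitting property}: each subgroup $H\leq G$ meets $c$ in at most one conjugacy class of $H$. They obtain a stable range $\alpha i+\beta$ for $H_i(\OHur^c_n;\Q)$, with both constants depending on $(G,c)$. The hypothesis excludes, for instance, the transpositions in $\Sigma_d$ for $d\geq4$. Landesman--Levy \cite[Theorem 1.3.5]{LL2} dropped it for connected covers and computed the stable multiplicities. Their range has the form $n-|\lambda|>Ii+J$, and they expected that the term $|\lambda|$ could be removed \cite[Remark 1.3.4]{LL2}. Ellenberg--Shusterman \cite{ES} studied twists by exterior powers of the standard representation. For the unordered spaces, Ma \cite{Ma} extrapolates stable ranges from finite computations. For transpositions in $\Sigma_3$ this gives the coefficient $29/9$ in front of $i$, where $3$ is expected. Finally, for $\OConf_n$ itself, Hersh--Reiner \cite{HR} proved that stability begins exactly at $3i+1$ when $i\geq1$.

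We show that every pair $(G,c)$ behaves like configuration space, up to a constant.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $c$ a conjugacy class generating $G$. There is a constant $\beta=\beta(c)$ such that, for all $i$, the sequence $\{H_i(\OCHur^c_n;\Q)\}_n$ has uniform multiplicity stability with stable range $3i+\beta$. For no $i\geq1$ does it have stable range $3i$.
\end{theorem}

The upper bound comes from a computation of the homology. Let $\Pi_n=\pi_0(\CHur^c_n)$, with the trivial $\Sigma_n$-action. Its cardinality takes a constant value $h$ for large $n$.

\begin{theorem}\label{thm:compare}
For $G$, $c$ and $\beta$ as in Theorem \ref{thm:main}, and all $n\geq 3i+\beta$, the map $\OCHur^c_n\to\OConf_n\times\Pi_n$ induces an isomorphism of $\Sigma_n$-representations
\[
H_i(\OCHur^c_n;\Q)\cong H_i(\OConf_n;\Q)^{\oplus h}.
\]
\end{theorem}

Both theorems hold, and are proved, for all finite connected quandles. For possibly disconnected covers they show that the hypothesis of \cite[Theorem 1.1]{HMW} is necessary and that the best value of $\alpha$ there is always $3$.

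\begin{corollary}\label{cor:full}
Let $c$ be a conjugacy class generating a finite group $G$. If $(G,c)$ has the non-splitting property, then there is a constant $\beta'$ such that $\{H_i(\OHur^c_n;\Q)\}_n$ has uniform multiplicity stability with stable range $3i+\beta'$ for all $i$. It does not have stable range $3i$ for any $i\geq1$. If $(G,c)$ lacks the non-splitting property, then $\{H_0(\OHur^c_n;\Q)\}_n$ is not multiplicity stable.
\end{corollary}

We also identify the polynomials that give the Betti numbers; compare \cite[Corollary 1.2]{HMW}. Write $e_i$ for the $i$th elementary symmetric function.

\begin{corollary}\label{cor:betti}
For $n\geq3i+\beta$ we have $\dim H_i(\OCHur^c_n;\Q)=h\cdot e_i(1,2,\ldots,n-1)$, a polynomial in $n$ of degree $2i$.
\end{corollary}

Theorem \ref{thm:vanish} gives a value of $\beta$ in terms of $|c|$ and the point where $\Pi_n$ stabilizes. We have not tried to optimize it. Some dependence on $c$ is unavoidable, because $\OCHur^c_n$ is empty until $n$ elements of $c$ can generate $G$. Our proof needs coefficients of characteristic zero.

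\vspace{.15in}
\noindent{\bf Proof overview.}
A range of the form $n-|\lambda|\geq 3i+J$ would not suffice, since $|\lambda|$ can be as large as $2i$. Instead we sort the irreducible $\Sigma_n$-representations by the largest square, say $k\times k$, in their Young diagram. Such a representation is detected by giving each branch point one of $k$ even and $k$ odd colors. We then delete labels one at a time from a version of the Koszul-like complex of \cite{EVW}. This turns a vanishing line for Koszul homology into one of slope $3$ for braid group homology, at a constant cost per label. The total cost is linear in $k$. As $k$ may be of order $\sqrt n$, this step alone gives the range $3i+O(\sqrt i)$.

To remove the error term, we set aside $k^2$ strands and twist them by the representation indexed by the square. Up to an exponential factor, that representation has dimension $\sqrt{(k^2)!}$, which is too large to fit in Koszul homology of low degree. The vanishing line therefore improves by a multiple of $k^2$, and this outweighs the cost of the colors.

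The stable homology is an input, due to Landesman--Levy. We also borrow two ideas from them: coloring the branch points \cite{LL2}, and a descending induction over stabilization operators that is closed by a stable vanishing statement \cite{LL1}. A pair of one even and one odd color appears in \cite{ES}. Setting aside strands corresponds to the shifts used in \cite{MPPRW,HMW}. The filtration in Lemma \ref{lem:filtration} is an algebraic form of a bad simplex argument, close to the one in \cite{HVW}.

\section{Notation and algebraic setup}

This section recasts Theorem \ref{thm:compare} as a vanishing statement and introduces the modules that we will study.

\begin{convention}
All vector spaces and homology groups are over $\Q$. For a complex $K$ of representations of a group $\Gamma$, we write $H_*(\Gamma;K)$ for hyperhomology. The irreducible representation of $\Sigma_n$ indexed by a partition $\mu$ of $n$ is $V_\mu$. It is self-dual, and we also regard it as a representation of $\Br_n$.
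\end{convention}

\begin{definition}
A finite \emph{quandle} is a finite set $c$ with an operation $\tr$ such that $a\tr a=a$ and each map $a\tr-$ is an automorphism of $(c,\tr)$. It is \emph{connected} if it is nonempty and these maps generate a transitive group. A \emph{subquandle} is a possibly empty subset closed under $\tr$.
\end{definition}

Fix a finite connected quandle $c$. Formula \eqref{eq:action} defines an action of $\Br_n$ on $c^n$ which preserves the subquandle generated by a tuple. Let $c^n_{\gen}$ be the set of tuples generating $c$, and define the Hurwitz spaces as before. In a finite group, the subquandle generated by some elements consists of their conjugates under the subgroup they generate. So a generating conjugacy class is a connected quandle, and the two meanings of $c^n_{\gen}$ agree.

\begin{notation}
Put $\cM_n=\Q[c^n_{\gen}]$, $\Pi_n=c^n_{\gen}/\Br_n$ and $\oM_n=\ker(\cM_n\to\Q\Pi_n)$.
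\end{notation}

Averaging over orbits splits the map $\cM_n\to\Q\Pi_n$ equivariantly. Hence, as $\Sigma_n$-representations,
\begin{equation}\label{eq:split}
H_i(\OCHur^c_n)\cong H_i(\PBr_n;\oM_n)\oplus\big(H_i(\OConf_n)\otimes\Q\Pi_n\big).
\end{equation}
We must show that the first summand vanishes for $n\geq3i+\beta$. We use the following two results, and none of the linear ranges proved along with them.

\begin{theorem}[Landesman--Levy]\label{thm:LL}
Let $c$ be a finite connected quandle.
\begin{enumerate}
\item\label{it:pi0} \cite[Theorem 1.4.1]{LL1} There is an $n_0\geq0$ such that appending any $a\in c$ gives a bijection $\Pi_n\to\Pi_{n+1}$ for all $n\geq n_0$.
\item\label{it:stable} \cite[Theorem 1.3.5]{LL2} Fix $i$ and $\lambda$. For all large $n$, the projection from each component of $\CHur^c_n$ to the unordered configuration space is an isomorphism on $H_i(-;V(\lambda)_n)$. Equivalently, $H_i(\Br_n;\oM_n\otimes V(\lambda)_n)=0$ for all large $n$.
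\end{enumerate}
\end{theorem}

For groups, part (\ref{it:pi0}) goes back to Conway--Parker and Fried--V\"olklein \cite{FV}. The braid action in \cite{LL1,LL2} is the mirror image of ours, which amounts to replacing each map $a\tr-$ by its inverse.

\begin{notation}\label{not:groups}
Set $N=\max(|c|,n_0+1)$. Given $r\geq0$, let $\Gamma_m\leq\Br_{r+m}$ be the preimage of $\Sigma_r\times\Sigma_m$. Adding strands on the right gives inclusions $\Gamma_m\times\Br_p\leq\Gamma_{m+p}$. Let $F_m$ be the kernel of the surjection $\Gamma_m\to\Br_r$ that forgets the last $m$ strands. It is the fundamental group of the aspherical space of unordered configurations of $m$ points in the $r$-times punctured plane.
\end{notation}

\begin{definition}
Let $I$ be a finite set of \emph{colors}, each declared even or odd, and let $W=\Q I$. The group $\Sigma_p$ permutes the factors of $W^{\otimes p}$, with a sign whenever two odd colors are exchanged. The set of \emph{letters} is $X=c\times I$, and a letter has the parity of its color. Put $U=\Q X$, and let $\Br_p$ act diagonally on $U^{\otimes p}=\Q[c^p]\otimes W^{\otimes p}$.
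\end{definition}

Thus $U^{\otimes p}$ has a basis of words of length $p$, and an Artin generator acts on two adjacent letters by
\[
xy\longmapsto\epsilon(x,y)\,(x\tr y)\,x .
\]
Here $(a,v)\tr(b,w)=(a\tr b,w)$, and $\epsilon(x,y)$ is $-1$ if $x$ and $y$ are both odd and $1$ otherwise. Note that $x\tr x=x$, and that $x\tr-$ permutes $X$.

\begin{definition}
An \emph{$X$-module} $\cN$ is a sequence of $\Gamma_m$-representations $\cN_m$, for $m\geq0$, with linear maps $\cN_m\otimes U\to\cN_{m+1}$ whose iterates $\cN_m\otimes U^{\otimes p}\to\cN_{m+p}$ are $\Gamma_m\times\Br_p$-equivariant. When there is a single color and it is even, we speak of a \emph{$c$-module}.
\end{definition}

For example, appending letters makes $\cM_{r+\bullet}$, $\Q\Pi_{r+\bullet}$ and $\oM_{r+\bullet}$ into $c$-modules.

\section{Koszul complexes with restricted labels}

In this section we attach to an $X$-module a family of complexes indexed by the subsets of $X$. Comparing them gives a vanishing criterion, Proposition \ref{prop:criterion}. Fix $r$, $X$ and an $X$-module $\cN$.

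\begin{definition}
For $0\leq p\leq m$, let
\[
K_p(m)=\Q\Gamma_m\otimes_{\Q\Gamma_{m-p}}\big(\cN_{m-p}\otimes U^{\otimes p}\big),
\]
where $\Gamma_{m-p}$ acts trivially on $U^{\otimes p}$. For $1\leq j\leq p$ put $b_j=\alpha_1\cdots\alpha_{j-1}\in\Br_p$, viewed as a braid on the last $p$ strands. Define $\Gamma_m$-equivariant maps $d_j\colon K_p(m)\to K_{p-1}(m)$ by
\[
d_j(\gamma\otimes t\otimes u)=\gamma b_j^{-1}\otimes\act(t\otimes b_ju),
\]
where $\act$ multiplies the first letter of the word into $\cN$. These are well defined because $b_j$ commutes with $\Gamma_{m-p}$. Put $\partial=\sum_j(-1)^{p-j}d_j$.
\end{definition}

\begin{lemma}\label{lem:faces}
For $j<l$ we have $d_jd_l=d_{l-1}d_j$. In particular $\partial^2=0$.
\end{lemma}

\begin{proof}
Let a prime denote the shift $\alpha_s\mapsto\alpha_{s+1}$. Each composite applies a braid to the word, multiplies $\gamma$ by the inverse of that braid, and multiplies the first two letters into $\cN$. The two braids are $b_j'b_l$ and $b_{l-1}'b_j$. The braid relations give
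\[
b_j'b_l=b_lb_j=\alpha_1b_{l-1}'b_j .
\]
The extra $\alpha_1$ lies in $\Gamma_{m-p+2}$. It passes through the $\Br_2$-equivariant map $\cN_{m-p}\otimes U^{\otimes2}\to\cN_{m-p+2}$ and cancels against its inverse.
\end{proof}

We call $K(m)$ the \emph{Koszul complex} of $\cN$. It depends exactly on $\cN$, in the sense that it takes short exact sequences to short exact sequences. The braid $b_j$ brings the $j$th letter to the front and leaves the other letters unchanged. So, up to sign, the effect of $d_j$ on a word is to delete its $j$th letter.

\begin{definition}
For $S\subseteq X$, let $K^S(m)\subseteq K(m)$ be the subcomplex spanned by the elements whose word has all its letters in $S$. Put $H^S_i(m)=H_i(\Gamma_m;K^S(m))$, and set $H^S_i(m)=0$ if $m<0$.
\end{definition}

In particular $H_i^{\varnothing}(m)=H_i(\Gamma_m;\cN_m)$. Appending a letter $x\in X$ to the word gives a $\Gamma_m$-equivariant map $K_p(m)\to K_{p+1}(m+1)$, written $z\mapsto z\otimes x$. Define
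\[
R_xz=d_{p+1}(z\otimes x)\in K_p(m+1).
\]
Since $d_j(z\otimes x)=d_jz\otimes x$ for $j\leq p$, we have
\begin{equation}\label{eq:homotopy}
R_xz=\partial(z\otimes x)+(\partial z)\otimes x .
\end{equation}
Hence $R_x$ is a chain map. It sends $K^S(m)$ to $K^S(m+1)$ for every $S$, whether or not $x\in S$. We write $t\mapsto tx$ for the induced map $H^S_i(m)\to H^S_i(m+1)$.

Let $\alpha\in\Gamma_{m+2}$ be the Artin generator on the last two strands. From $b_{p+2}=b_{p+1}\alpha$ we get, for $z\in K_p(m)$,
\begin{equation}\label{eq:lasttwo}
d_{p+1}(z\otimes xy)=R_xz\otimes y,\qquad d_{p+2}(z\otimes xy)=\epsilon(x,y)\,\alpha^{-1}\big(R_{x\tr y}z\otimes x\big).
\end{equation}
The braid $\alpha$ centralizes $\Gamma_m$, and inner automorphisms act trivially on homology. This gives the following principle.
\begin{itemize}
\item[$(*)$] If $f\colon L\to L'$ is a $\Gamma_m$-equivariant chain map into a complex of $\Gamma_{m+2}$-representations, then $f$ and $\alpha^{-1}f$ induce the same map $H_*(\Gamma_m;L)\to H_*(\Gamma_{m+2};L')$.
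\end{itemize}

\begin{lemma}\label{lem:operators}
Let $t\in H^S_i(m)$ and $x,y\in X$. Then $txy=\epsilon(x,y)\,t(x\tr y)x$. If $x\in S$, then $tx=0$.
\end{lemma}

\begin{proof}
Apply $d_{p+1}$ to both formulas in \eqref{eq:lasttwo}. By Lemma \ref{lem:faces} the results agree, so $R_yR_x=\epsilon(x,y)\alpha^{-1}R_xR_{x\tr y}$. The first claim now follows from $(*)$. If $x\in S$, then \eqref{eq:homotopy} is an equivariant null-homotopy of $R_x$ on $K^S$.
\end{proof}

\begin{lemma}\label{lem:filtration}
Let $S\subseteq S'\subseteq X$. Call a word in $S'$ a \emph{tail} if it is empty or its first letter is not in $S$. The complex $K^{S'}(m)$ has a finite $\Gamma_m$-equivariant filtration whose $\ell$th quotient is a direct sum, over the tails of length $\ell$, of copies of $\Ind_{\Gamma_{m-\ell}}^{\Gamma_m}K^S(m-\ell)$ shifted up by $\ell$. It yields a spectral sequence
\[
E^1_{\ell,q}=\bigoplus_{\text{tails of length }\ell}H^S_q(m-\ell)\ \Longrightarrow\ H^{S'}_{\ell+q}(m).
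\]
Suppose that $S'=S\sqcup\{x\}$. Then $d^1\colon E^1_{1,q}\to E^1_{0,q}$ is $t\mapsto\pm tx$. If moreover $x$ is even and $x\tr S=S$, then $d^1\colon E^1_{2,q}\to E^1_{1,q}$ is zero.
\end{lemma}

\begin{proof}
A word in $S'$ is uniquely a word in $S$ followed by a tail. Filter by the length of the tail. Deleting a letter before the tail leaves the tail unchanged, and deleting a letter of the tail strictly shortens it. So this is a filtration by subcomplexes. For a tail $w$ of length $\ell$, the map $\gamma\otimes z\mapsto\gamma(z\otimes w)$ identifies $\Ind_{\Gamma_{m-\ell}}^{\Gamma_m}K^S(m-\ell)$ with the $w$-summand of the $\ell$th quotient, up to the shift and the sign of the differential. Shapiro's lemma gives the $E^1$ page.

The differential $d^1$ is induced by the part of $\partial$ that shortens the tail by exactly one. Let $S'=S\sqcup\{x\}$. The only tail of length one is $x$, and there this part is $R_x$. The tails of length two are the words $xy$ with $y\in S'$. If $x$ is even, then by \eqref{eq:lasttwo} the relevant part of $\partial(z\otimes xy)$ is
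\[
\alpha^{-1}(R_{x\tr y}z\otimes x)\quad\text{if }y\in S,\qquad\quad \alpha^{-1}(R_xz\otimes x)-R_xz\otimes x\quad\text{if }y=x.
\]
By $(*)$, these induce $t\mapsto t(x\tr y)$ and $0$ on homology. When $x\tr S=S$, the former is zero by Lemma \ref{lem:operators}.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\cN$ be an $X$-module and $C$ a real number, possibly negative. Assume that
\begin{enumerate}
\item\label{it:koszul} $H^X_i(m)=0$ whenever $m>3i+C$;
\item\label{it:nil} for all $S$ and $i$, every even letter acts locally nilpotently on $\bigoplus_mH^S_i(m)$.
\end{enumerate}
Then $H_i(\Gamma_m;\cN_m)=0$ whenever $m>3i+C+2|X|$.
\end{proposition}

\begin{proof}
We prove by descending induction on $|S|$ that
\begin{equation}\label{eq:claim}
H^S_i(m)=0\quad\text{for }m>3i+\delta,\qquad\text{where }\delta=C+2|X\setminus S|.
\end{equation}
The case $S=X$ is assumption (\ref{it:koszul}), and the case $S=\varnothing$ is the conclusion. Let $S\neq X$. We run a second induction on $i$, the statement being trivial for $i<0$. So assume \eqref{eq:claim} for $S$ in degrees below $i$.

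Take any $x\notin S$ and consider the spectral sequence of Lemma \ref{lem:filtration} for $S'=S\sqcup\{x\}$. By the first induction, its abutment vanishes in total degree $j$ when $m>3j+\delta-2$. For $\ell\in\{0,1\}$ and $s\geq2$, no differential $d^s$ leaves $E^s_{\ell,i}$. The one that enters comes from a subquotient of a sum of copies of $H^S_{i-s+1}(m-\ell-s)$. By the second induction this group vanishes when $m>3i+\delta+\ell+3-2s$. So all entering differentials vanish when $m>3i+\delta+\ell-1$. It follows that
\begin{equation}\label{eq:E2}
E^2_{0,i}=0\ \text{ for }m>3i+\delta-1,\qquad\quad E^2_{1,i}=0\ \text{ for }m>3i+\delta+1.
\end{equation}
The first statement says that \emph{every} letter outside $S$ maps $H^S_i(m-1)$ onto $H^S_i(m)$ when $m>3i+\delta-1$. Applying it twice gives
\begin{equation}\label{eq:twice}
H^S_i(m)=H^S_i(m-2)\,xy\qquad\text{for all }x,y\notin S\text{ and }m>3i+\delta .
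\end{equation}
Now fix one letter $x\notin S$. There are three cases.

If $x\tr S\neq S$, then, since $x\tr-$ permutes a finite set, some $y\notin S$ has $x\tr y\in S$. Lemma \ref{lem:operators} gives $txy=\pm t(x\tr y)x=0$ for all $t$, and \eqref{eq:claim} follows from \eqref{eq:twice}.

If $x$ is odd, then Lemma \ref{lem:operators} gives $txx=-txx$, so $txx=0$. Again \eqref{eq:claim} follows from \eqref{eq:twice}.

Otherwise $x$ is even and $x\tr S=S$. By Lemma \ref{lem:filtration}, $E^2_{1,i}$ is then the kernel of $x\colon H^S_i(m-1)\to H^S_i(m)$. The second statement in \eqref{eq:E2} shows that $x$ is injective on $H^S_i(m')$ for every $m'>3i+\delta$. Since $x$ is locally nilpotent, these groups vanish.
\end{proof}

\section{Vanishing for the Koszul complex of connected covers}

We now show that the Koszul complex of $\oM_{r+\bullet}$ has homology only in its top $N+1$ degrees. It will matter that this bound does not depend on $r$. In this section $X=c$.

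\begin{definition}
A family of complexes $L(m)$, for $m\geq0$, is \emph{$t$-acyclic} if $H_p(L(m))=0$ for all $p<m-t$.
\end{definition}

By the filtration of Lemma \ref{lem:filtration}, if $K^S$ is $t$-acyclic for some $S\subseteq c$, then so is $K$.

Let $A(m)$ be the complex with $A_p(m)=\Q[\Gamma_m/\Gamma_{m-p}]$ and faces $d_j(\gamma\Gamma_{m-p})=\gamma b_j^{-1}\Gamma_{m-p+1}$. Consider a disc with $r$ punctures and $m$ marked points. The set $\Gamma_m/\Gamma_{m-p}=F_m/F_{m-p}$ is the set of isotopy classes of systems of $p$ disjoint arcs from a fixed boundary interval to distinct marked points, and $d_j$ forgets the $j$th arc; see \cite[Section 5.6]{RWW}. So $A(m)$ is the augmented chain complex of this arc complex, shifted up by one.

\begin{theorem}[{Hatcher--Wahl \cite[Proposition 7.2]{HW}}]\label{thm:HW}
This arc complex is $(m-2)$-connected. In particular $A$ is $0$-acyclic for every $r$.
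\end{theorem}

\begin{proposition}\label{prop:acyclic}
For every $r\geq0$, the Koszul complex $\oK$ of the $c$-module $\oM_{r+\bullet}$ is $N$-acyclic.
\end{proposition}

\begin{proof}
For a subquandle $Z\subseteq c$, let $\cF^Z$ be the $c$-module with $\cF^Z_m=\Q[Z^{r+m}]$, where letters in $Z$ are appended and the other letters act by zero. The map $\gamma\otimes t\otimes u\mapsto\gamma(tu)\otimes\gamma\Gamma_{m-p}$ is an isomorphism of complexes from $K^Z(m)$ to $\Q[Z^{r+m}]\otimes A(m)$. By Theorem \ref{thm:HW}, $K^Z$ is $0$-acyclic. Hence so is the full Koszul complex of $\cF^Z$.

Let $\cM^Z\subseteq\cF^Z$ be the submodule spanned by the tuples that generate $Z$. We claim that its Koszul complex is $|Z|$-acyclic. For $Z=\varnothing$ we have $\cM^Z=\cF^Z$. In general, filter $\cF^Z/\cM^Z$ by the size of the subquandle that a tuple generates. This is a filtration by submodules, and its quotients are sums of modules $\cM^{Z'}$ with $Z'\subsetneq Z$. By induction, the Koszul complex of $\cF^Z/\cM^Z$ is $(|Z|-1)$-acyclic. The long exact sequence proves the claim. Taking $Z=c$, the Koszul complex of $\cM_{r+\bullet}$ is $|c|$-acyclic.

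Next consider $\Q\Pi_{r+\bullet}$, and choose $a\in c$. Since $a\tr a=a$, the formula $\gamma\otimes\pi\otimes a^p\mapsto\pi a^p\otimes\gamma\Gamma_{m-p}$ defines a chain map
\[
K^{\{a\}}(m)\longrightarrow\Q\Pi_{r+m}\otimes A(m).
\]
By Theorem \ref{thm:LL}(\ref{it:pi0}), it is an isomorphism in degrees $p\leq m-n_0$. So $K^{\{a\}}$ is $n_0$-acyclic, and hence so is the full Koszul complex of $\Q\Pi_{r+\bullet}$.

The long exact sequence for $0\to\oM\to\cM\to\Q\Pi\to0$ now shows that $\oK$ is $\max(|c|,n_0+1)$-acyclic.
\end{proof}

\section{Twisting by a square}\label{sec:square}

The purpose of this section is to verify the hypotheses of Proposition \ref{prop:criterion} for one module for each $k\geq1$. When $k$ is large, the constant $C$ will be very negative.

\begin{notation}\label{not:square}
Fix $k\geq1$, and take $k$ even and $k$ odd colors, so that $|X|=2k|c|$. Put $k_0=(10|c|)^8$. Let $\rho$ be the empty partition if $k<k_0$, and the $k\times k$ square if $k\geq k_0$. Put $r=|\rho|$. Let $\cN$ be the $X$-module
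\[
\cN_m=\oM_{r+m}\otimes V_\rho\otimes W^{\otimes m}.
\]
Here $\Gamma_m$ acts on the last two factors through $\Sigma_r\times\Sigma_m$, and a letter $(a,w)$ appends $a$ to the first factor and $w$ to the last.
\end{notation}

The Koszul complex of $\cN$ is
\begin{equation}\label{eq:tensor}
K(m)\cong\oK(m)\otimes V_\rho\otimes W^{\otimes m}
\end{equation}
with the diagonal action of $\Gamma_m$. Indeed, this is the usual isomorphism $\Ind(L\otimes\operatorname{Res}E)\cong\Ind(L)\otimes E$. It respects $d_j$ because the factors $b_j^{-1}$ and $b_j$ cancel on $W^{\otimes m}$.

\begin{lemma}\label{lem:nil}
The module $\cN$ satisfies hypothesis (\ref{it:nil}) of Proposition \ref{prop:criterion}.
\end{lemma}

\begin{proof}
Let $x$ be a letter of even color $w$. Write $\cN_m=\bigoplus_s\cN_m^{(s)}$, where $s$ counts the factors of $W^{\otimes m}$ whose color is not $w$. By Shapiro's lemma,
\[
H_q(\Gamma_m;\cN^{(s)}_m)\cong H_q(\Br_{r+m};\oM_{r+m}\otimes E),
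\]
where $E$ is induced from a representation of $\Sigma_{r+s}\times\Sigma_{m-s}$ on which the second factor acts trivially. By Pieri's rule, $E$ is a sum of representations $V(\lambda)_{r+m}$ with $|\lambda|\leq r+s$. There are finitely many such $\lambda$. So by Theorem \ref{thm:LL}(\ref{it:stable}), for fixed $q$ and $s$ this homology vanishes when $m$ is large.

Grade $K^S(m)$ by the total number $s$ of colors other than $w$, counting both the module and the word. The differential and $R_x$ preserve $s$. The part of $K^S_p(m)$ in grading $s$ is a sum of representations induced from the $\cN_{m-p}^{(s')}$ with $s'\leq s$. Only $p\leq i$ contribute to $H_i^S(m)$. Hence, for fixed $i$ and $s$, the part of $H^S_i(m)$ in grading $s$ vanishes for large $m$. So $x$ is locally nilpotent.
\end{proof}

We need two standard bounds on twisted Betti numbers.

\begin{lemma}\label{lem:betti}
Let $r\geq1$.
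\begin{enumerate}
\item\label{it:pure} If $L$ is a finite-dimensional representation of $\PBr_r$, then $\dim H_j(\PBr_r;L)\leq2^{r-1}r^j\dim L$.
\item\label{it:fn} If $L$ is a finite-dimensional representation of $F_m$, then $\sum_j\dim H_j(F_m;L)\leq4^{r+m}\dim L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\PBr_r$ is an iterated extension of free groups of ranks $1,\ldots,r-1$. The Hochschild--Serre spectral sequence bounds $\dim H_j(\PBr_r;L)$ by $e_j(1,\ldots,r-1)\dim L$, and $e_j(1,\ldots,r-1)\leq\binom{r-1}{j}r^j$. This proves (\ref{it:pure}).

For (\ref{it:fn}) we use Fox--Neuwirth cells \cite{FN}. Place the punctures on a vertical line. Given a configuration, list its $m$ points together with the $r$ punctures in lexicographic order of real and imaginary part. Record which entries are punctures, and which consecutive entries have equal real part. There are at most $4^{r+m}$ possible records. The configurations with a given record form an open cell, whose frontier lies in cells of smaller dimension. Hence the compactly supported cohomology with coefficients in $L$ has total dimension at most $4^{r+m}\dim L$. Now apply Poincar\'e duality.
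\end{proof}

\begin{proposition}\label{prop:square}
For the module $\cN$ of Notation \ref{not:square}, if $H^X_i(m)\neq0$, then
\[
r+m\leq3i+3N-r/8 .
\]
\end{proposition}

\begin{proof}
Put $J=i-m+N$. By \eqref{eq:tensor} and Proposition \ref{prop:acyclic}, $K(m)$ has no homology below degree $m-N$, so $J\geq0$. We have
\begin{equation}\label{eq:level}
r+m-3i=3N+r-2m-3J .
\end{equation}
If $m\geq r$, the right side is at most $3N-r$, and we are done. So assume $m<r$. Then $r=k^2$ and $k\geq k_0$.

By \eqref{eq:tensor}, there is a partition $\nu$ of $m$ with $H_i(\Gamma_m;\oK(m)\otimes V_\rho\otimes V_\nu)\neq0$. Let $\Gamma'=\ker(\Gamma_m\to\Sigma_r)$ and $L=\oK(m)\otimes V_\nu$. The nonzero group is $(H_i(\Gamma';L)\otimes V_\rho)_{\Sigma_r}$. So $V_\rho$ occurs in $H_i(\Gamma';L)$, and
\begin{equation}\label{eq:fit}
\dim V_\rho\leq\dim H_i(\Gamma';L).
\end{equation}
We estimate both sides.

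The hook lengths of the square have mean $k$, so their product is at most $k^r$. The hook length formula and the bound $r!\geq(r/e)^r$ give
\begin{equation}\label{eq:lower}
\dim V_\rho\geq(k/e)^r.
\end{equation}

For the right side of \eqref{eq:fit}, note that $\Gamma_m=F_m\Gamma_{m-p}$ and $F_m\cap\Gamma_{m-p}=F_{m-p}$. So, as a representation of $F_m$, the term $L_p$ is induced from a representation of $F_{m-p}$ of dimension at most $|c|^{r+m}\dim V_\nu$. Also $\dim V_\nu\leq\sqrt{m!}\leq k^m$, since $m<k^2$. By Shapiro's lemma and Lemma \ref{lem:betti}(\ref{it:fn}),
\[
\sum_q\dim H_q(F_m;L)\leq\sum_{p=0}^m4^{r+m-p}|c|^{r+m}k^m\leq2(4|c|)^{2r}k^m .
\]
The extension $1\to F_m\to\Gamma'\to\PBr_r\to1$ gives a spectral sequence
\[
E^2_{j,q}=H_j(\PBr_r;H_q(F_m;L))\Longrightarrow H_{j+q}(\Gamma';L).
\]
By Proposition \ref{prop:acyclic}, $H_q(F_m;L)=0$ for $q<m-N$. Thus only the columns $j\leq J$ contribute in total degree $i$. Lemma \ref{lem:betti}(\ref{it:pure}) now gives
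\begin{equation}\label{eq:upper}
\dim H_i(\Gamma';L)\leq2^{r-1}r^J\cdot2(4|c|)^{2r}k^m=(32|c|^2)^rk^{2J+m}.
\end{equation}

Combining \eqref{eq:fit}, \eqref{eq:lower} and \eqref{eq:upper}, and using $32e<100$ and $k\geq(10|c|)^8$, we find
\[
k^{r-2J-m}\leq(10|c|)^{2r}\leq k^{r/4}.
\]
Hence $2J+m\geq3r/4$, and so $2m+3J\geq\frac32(m+2J)\geq9r/8$. Substituting into \eqref{eq:level} finishes the proof.
\end{proof}

\section{Uniform multiplicity stability for \texorpdfstring{$H_i(\OCHur^c)$}{ordered Hurwitz spaces}}

We now assemble the results above and deduce the statements of the introduction. The \emph{Durfee size} of a nonempty partition $\mu$ is the largest $k$ with $\mu_k\geq k$. The next lemma rests on the easy half of the hook theorem of Berele--Regev \cite{BR}.

\begin{lemma}\label{lem:hook}
Let $\mu$ be a partition of $n$ with Durfee size $k$. Let $\rho$, $r$ and $W$ be as in Notation \ref{not:square}, and put $m=n-r$. Then $V_\mu$ is a summand of $\Ind_{\Sigma_r\times\Sigma_m}^{\Sigma_n}(V_\rho\boxtimes W^{\otimes m})$.
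\end{lemma}

\begin{proof}
Since $\rho\subseteq\mu$, the branching rule shows that the restriction of $V_\mu$ to $\Sigma_r\times\Sigma_m$ contains some $V_\rho\boxtimes V_\nu$, and that $\nu\subseteq\mu$. In particular $\nu_{k+1}\leq k$. So $\nu$ can be built by adding its first $k$ rows one at a time, and then what remains of its first $k$ columns one at a time. By Pieri's rule, $V_\nu$ occurs in a representation induced from an outer product of $k$ trivial and $k$ sign representations. Each such induced representation of $\Sigma_m$ is a summand of $W^{\otimes m}$. Frobenius reciprocity completes the proof.
\end{proof}

\begin{theorem}\label{thm:vanish}
Let $c$ be a finite connected quandle, let $N$ be as in Notation \ref{not:groups}, and put
\[
\beta=3N+(10|c|)^9 .
\]
Then $H_i(\PBr_n;\oM_n)=0$ for all $n\geq3i+\beta$.
\end{theorem}

\begin{proof}
Suppose that $n\geq1$ and that $V_\mu$ occurs in $H_i(\PBr_n;\oM_n)$. Equivalently, $H_i(\Br_n;\oM_n\otimes V_\mu)\neq0$. Let $k$ be the Durfee size of $\mu$, let $r$ and $\cN$ be as in Notation \ref{not:square}, and put $m=n-r$. By Lemma \ref{lem:hook} and Shapiro's lemma, $H_i(\Gamma_m;\cN_m)\neq0$.

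By Proposition \ref{prop:square} and Lemma \ref{lem:nil}, Proposition \ref{prop:criterion} applies to $\cN$ with $C=3N-9r/8$. Since $|X|=2k|c|$, it gives
\[
n=r+m\leq3i+3N+4k|c|-r/8 .
\]
If $k<k_0$, then $r=0$ and $4k|c|<(10|c|)^9$. If $k\geq k_0$, then $r=k^2$ and $4k|c|\leq r/8$. In both cases $n<3i+\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare} and Corollary \ref{cor:betti}]
Combine Theorem \ref{thm:vanish} with \eqref{eq:split}. Since $\beta\geq n_0$, we have $|\Pi_n|=h$ throughout the range. The corollary follows from Arnol'd's formula $\dim H_i(\OConf_n)=e_i(1,\ldots,n-1)$ \cite{Ar}.
\end{proof}

It remains to quote the sharp range for configuration space.

\begin{theorem}[{Hersh--Reiner \cite[Theorem 1.1 and Lemma 2.2]{HR}}]\label{thm:HR}
For $i\geq1$, the sequence $\{H_i(\OConf_n)\}_n$ is a finite direct sum of sequences
\[
\big\{\Ind_{\Sigma_{|\lambda|}\times\Sigma_{n-|\lambda|}}^{\Sigma_n}V_\lambda\boxtimes\Q\big\}_n ,
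\]
and the largest value of $|\lambda|+\lambda_1$ among the summands is $3i+1$. It has uniform multiplicity stability with stable range $3i+1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The stable range $3i+\beta$ follows from Theorems \ref{thm:compare} and \ref{thm:HR}. For $i=0$ we use instead that $H_0(\OConf_n)$ is the trivial representation.

Now let $i\geq1$, and choose a summand in Theorem \ref{thm:HR} with $|\lambda|+\lambda_1=3i+1$. By Pieri's rule, $V(\lambda)_n$ occurs in $H_i(\OConf_n)$ for all $n\geq3i+1$. By \eqref{eq:split}, it occurs in $H_i(\OCHur^c_n)$ for all large $n$. Its multiplicity at $n=3i$ is zero, so $3i$ is not a stable range.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:full}]
For $n\geq1$, sorting tuples by the subquandle they generate gives an equivariant decomposition
\[
\OHur^c_n=\bigsqcup_{Z}\OCHur^Z_n
\]
over the nonempty subquandles $Z\subseteq c$. Assume the non-splitting property, and let $H$ be the subgroup generated by such a $Z$. Then $Z$ is stable under conjugation by $H$ and lies in the single $H$-class $c\cap H$. So $Z$ is a conjugacy class generating $H$. Theorem \ref{thm:main} applies to each of the finitely many $Z$, and we let $\beta'$ be the largest of the constants $\beta(Z)$. The representation $V(\lambda)_n$ from the previous proof again rules out the stable range $3i$.

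Conversely, suppose that $a,b\in c\cap H$ are not conjugate in a subgroup $H$. On tuples with entries in $H$, braids preserve the number of entries in each conjugacy class of $H$. So for $0\leq j\leq n$, the tuples with $j$ entries $a$ followed by $n-j$ entries $b$ lie in distinct $\Br_n$-orbits. The trivial representation therefore has multiplicity at least $n+1$ in $H_0(\OHur^c_n)$.
\end{proof}

\end{document}
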